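# Stability for the uniform Turán density of the tetrahedron

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdős and Sós asked how dense a tetrahedron-free 3-graph can be on all of its linearly sized vertex sets. The answer, 1/2, was recently found by Kielak, Král', Lamaison, Liu, Shu and Wu, and independently by Bucić. We determine the hypergraphs that come close to this bound. Every tetrahedron-free 3-graph on $n$ vertices with uniform density $1/2-o(1)$ differs in $o(n^3)$ edges from Rödl's construction, for a single ordering of its whole vertex set and a quasi-random 2-coloring of its pairs. We also give a verifiable necessary and sufficient condition for a 3-graph with a 4-colorable shadow to have uniform Turán density 1/2. In particular, a triangulated sphere has this density exactly when all of its degrees are odd.

**Keywords:** Uniform Turán density, tetrahedron, stability, hypergraph regularity method

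## 1 Introduction

We write $[n]=\{1,\dots,n\}$, and $[V]^k$ is the family of $k$-subsets of $V$. A *3-graph* $H$ consists of a vertex set $V(H)$ and an edge set $E(H)\subseteq[V(H)]^3$. Its *shadow* $\partial H$ is the graph of pairs covered by edges. The *link* of a vertex $v$ is the graph of pairs that form an edge with $v$. The *tetrahedron* $K_4^{(3)}$ is the complete 3-graph on four vertices.

A Turán problem asks for the largest density compatible with a forbidden subgraph, and for the objects that approach it. For graphs, the second question is answered by the stability theorem of Erdős and Simonovits [19]. For the tetrahedron both questions are open. The conjectured Turán density 5/9 is attained by many essentially different constructions [9], so no single model can be expected.

### 1.1 Turán problems in uniformly dense hypergraphs

Erdős and Sós [3] proposed to require density on all large vertex sets. An $n$-vertex 3-graph is *$(d,\mu)$-dense* if each vertex set $U$ spans at least $d\binom{|U|}{3}-\mu n^3$ edges. The *uniform Turán density* $\pi_u(F)$ is the supremum of those $d$ for which arbitrarily large $F$-free $(d,\mu)$-dense 3-graphs exist for every $\mu>0$. See [14] for a survey.

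Glebov, Král' and Volec [6] and Reiher, Rödl and Schacht [15] proved that the tetrahedron minus an edge has density 1/4. Li, Lin, Wang and Zhou [11] extended this to a large class of 3-graphs, including all wheels with an odd rim.

For the tetrahedron, the lower bound is due to Rödl [16]. Given a linear order $\prec$ on $V$ and a coloring $\chi:[V]^2\to\{-1,1\}$, let $R(\prec,\chi)$ have the edge set
$$\{\{x,y,z\}: x\prec y\prec z,\ \chi(xy)\ne\chi(xz)\}.$$
The link of each vertex on the later vertices is bipartite, so $R(\prec,\chi)$ is $K_4^{(3)}$-free. For random $\chi$ and fixed $\mu>0$, it is $(1/2,\mu)$-dense with high probability. The matching upper bound has two recent proofs, both computer-assisted.

**Theorem 1.1** (Kielak, Král', Lamaison, Liu, Shu and Wu [8]; Bucić [1]). $\pi_u(K_4^{(3)})=1/2$.

Both proofs use Lamaison's reduction [10] to *palettes*, which we recall in Section 6. The closest earlier stability result is by Lin and Zhou [12]. For all sufficiently large $t$, they determined $\pi_u(K_t^{(3)})$ and described the extremal and near-extremal palettes. Their theorem does not cover $t=4$. Moreover, a palette is extracted from a hypergraph by Ramsey's theorem, so it reflects only a tiny part of the vertex set.

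### 1.2 Our result

We prove that Rödl's construction is the only one, on the whole vertex set.

**Theorem 1.2.** For every $\varepsilon>0$ there are $\delta,\mu>0$ and $n_0$ such that the following holds. If $H$ is a $K_4^{(3)}$-free $(1/2-\delta,\mu)$-dense 3-graph on $n\ge n_0$ vertices, then there are a linear order $\prec$ on $V(H)$ and a coloring $\chi:[V(H)]^2\to\{-1,1\}$ such that

1. $H$ and $R(\prec,\chi)$ differ in at most $\varepsilon n^3$ edges;
2. $\big|\sum_{p\in[U]^2}\chi(p)\big|\le\varepsilon n^2$ for every $U\subseteq V(H)$.

The second conclusion says that each color class is a quasi-random graph of density 1/2. Since $R(\prec,\chi)$ has at most $n^3/12$ edges, we get a strengthening of Theorem 1.1: an excess of edges overall forces a deficit on some large set.

**Corollary 1.3.** For every $\varepsilon>0$ there are $\delta,\mu>0$ such that, for large $n$, no $K_4^{(3)}$-free 3-graph with $n$ vertices and at least $(1/2+\varepsilon)\binom n3$ edges is $(1/2-\delta,\mu)$-dense.

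Next, consider the following property of a 3-graph $F$.

(♣) The vertices of $F$ can be ordered so that the link of each vertex on the later vertices is bipartite.

It can be tested in polynomial time by repeatedly deleting a vertex with a bipartite link.

**Theorem 1.4.** There is an absolute constant $c>0$ such that, for every 3-graph $F$ with a 4-colorable shadow,

1. $\pi_u(F)=1/2$ if $F$ does not satisfy (♣);
2. $\pi_u(F)\le 1/2-c$ if $F$ satisfies (♣).

The first part is essentially an observation of Bucić [1]. The converse and the gap are new. Double pyramids were treated in [11] and the icosahedron in [1]. Theorem 1.4 applies to all triangulated spheres.

**Corollary 1.5.** Let $F$ be the 3-graph of faces of a triangulation of the 2-sphere. Then $\pi_u(F)=0$ if all degrees are even, $\pi_u(F)=1/2$ if all degrees are odd, and $1/4\le\pi_u(F)\le1/2-c$ otherwise.

**Remark.** We rely on a tensor inequality of Bucić (Theorem 3.1), whose proof is an exact certificate verified by computer. Thus we do not give an independent proof of Theorem 1.1. No further computation is used. Our method does not reach $K_5^{(3)}$, whose density remains open.

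### 1.3 Organization

Section 2 recalls reduced hypergraphs. In Section 3 we find the relevant cases of near-equality in Bucić's inequality by differentiating it. Section 4 analyzes several blocks of indices at once and shows that one block dominates the others. This is the step that makes the conclusion global. Theorem 1.2 is proved in Section 5, and Theorem 1.4 and Corollary 1.5 in Section 6.

## 2 Reduced hypergraphs

A *reduced 3-graph* $\mathcal A$ with index set $I$ has disjoint nonempty finite vertex classes $\mathcal P_{ij}$ for $ij\in[I]^2$. For each $ijk\in[I]^3$ it has a *constituent* $\mathcal A_{ijk}\subseteq\mathcal P_{ij}\times\mathcal P_{ik}\times\mathcal P_{jk}$, whose density we denote by $d_{ijk}$.

Given distinct indices $i,j,k,l$, choose independent uniform vertices from their six classes. We call $\mathcal A$ *tetrahedron-free* if the four resulting triples are never all edges, for any four indices. The *star density* $\operatorname{st}(i;j,k,l)$ is the probability that the triples belonging to $ijk$, $ijl$ and $ikl$ are all edges.

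We use the regularity method in the following standard form.

**Lemma 2.1.** For all $\eta>0$ and $N_0$ there are $N_1,n_0$ such that the following holds. Every $K_4^{(3)}$-free 3-graph $H$ on $n\ge n_0$ vertices has a partition $V_0\cup V_1\cup\dots\cup V_N$ with $N_0\le N\le N_1$, $|V_0|\le\eta n$ and $|V_1|=\dots=|V_N|=m$. For some $\ell$, there are partitions $\mathcal P_{ij}$ of $V_i\times V_j$ into $\ell$ bipartite graphs, and a tetrahedron-free reduced 3-graph $\mathcal A$ with these classes, such that:

- **(R1)** all but $\eta n^3$ edges of $H$ are triangles in three graphs that form an edge of $\mathcal A$;
- **(R2)** three graphs on the three pairs of an index triple span at most $(1+\eta)m^3/\ell^3$ triangles, and six graphs on the six pairs of an index quadruple span at most $2m^4/\ell^6$ copies of $K_4$.

To obtain this, apply the hypergraph regularity lemma [4, 17], in the form given in [14]. Let the edges of $\mathcal A$ be the regular triads in which $H$ has relative density at least $\eta$. The hypergraph counting lemma [13] makes $\mathcal A$ tetrahedron-free, and the graph counting lemma gives (R2). The exceptions in (R1) are the edges that meet $V_0$, meet some part twice, or lie in an irregular or sparse triad.

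## 3 Tensor lemmas

All spaces are real and finite-dimensional, and $\|\cdot\|$ is the Euclidean norm on vectors, matrices and tensors. We fix an orthonormal basis with a distinguished vector $e=e_0$. For 3-tensors and for matrices, put
$$K(T^1,T^2,T^3,T^4)=\sum T^1_{abd}T^2_{acf}T^3_{bcg}T^4_{dfg},\qquad \Delta(A,B,C)=\sum A_{ij}B_{ik}C_{jk}.$$
The six summation indices in $K$ correspond to the six pairs of a tetrahedron. Both expressions are independent of the orthonormal basis. By Cauchy–Schwarz, each is at most the product of the norms of its arguments in absolute value. We write $K(T)=K(T,T,T,T)$.

**Theorem 3.1** (Bucić [1, Section 3 and Appendix A]). Let $T$ be any real 3-tensor, $e$ any unit vector, and $a=T(e,e,e)$. Then
$$\Phi(T,e):=4K(T)+3(\|T\|^2-a^2)^2-3a^4\ge0 .$$

We state our lemmas for sequences of tensors, whose dimensions may grow. The sequence index is suppressed, and $X\approx Y$ means $\|X-Y\|\to0$. We pass to subsequences freely, in both statements and proofs.

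We need one expansion. Let $\mathbf A=\begin{pmatrix}1&a_2^{\mathsf T}\\ a_1&A\end{pmatrix}$ be the block form of a matrix with respect to $e$ and $e^\perp$, and use the same notation for $\mathbf B,\mathbf C$. Separating the terms according to which indices are zero gives
$$\begin{aligned}\Delta(\mathbf A,\mathbf B,\mathbf C)={}&1+\langle a_1,b_1\rangle+\langle a_2,c_1\rangle+\langle b_2,c_2\rangle\\&+b_1^{\mathsf T}Ac_1+a_1^{\mathsf T}Bc_2+a_2^{\mathsf T}Cb_2+\Delta(A,B,C).\end{aligned}\tag{3.1}$$

**Observation 3.2.** If $\|P\|\to1$ and $\Delta(P,P,P)\to-1$, then $P\approx-uu^{\mathsf T}$ for unit vectors $u$.

*Proof.* We have $\Delta(P,P,P)=\langle P^2,P\rangle$, which is at most $\|P\|_{\rm op}\|P\|^2$ in absolute value. So the largest singular value tends to 1, and $P\approx uv^{\mathsf T}$ with unit vectors $u,v$. Then $\langle u,v\rangle\approx\langle P^2,P\rangle\to-1$. ∎

**Lemma 3.3.** Suppose that $T(e,e,e)=1$, $\|T\|^2\le2+o(1)$ and $K(T)\to0$. Then there are unit vectors $u\perp e$ such that
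$$T\approx e^{\otimes3}-u\otimes u\otimes e\qquad\text{or}\qquad T\approx e^{\otimes3}-e\otimes u\otimes u .$$

*Proof.* Write
$$\mathbf P=T(\cdot,\cdot,e)=\begin{pmatrix}1&y^{\mathsf T}\\x&P\end{pmatrix},\quad \mathbf Q=T(e,\cdot,\cdot)=\begin{pmatrix}1&z^{\mathsf T}\\y&Q\end{pmatrix},\quad \mathbf R=T(\cdot,e,\cdot)=\begin{pmatrix}1&z^{\mathsf T}\\x&R\end{pmatrix}.$$

The hypotheses and Theorem 3.1 give $\Phi(T,e)\to0$. Nonnegative functions on $[-1,1]$ with uniformly bounded second derivatives and value $o(1)$ at zero have derivative $o(1)$ at zero. We apply this along two curves. In both cases the bound on the second derivative depends only on $\|T\|$.

First replace $e$ by $e\cos\theta+w\sin\theta$, where $w\perp e$ is a unit vector. Since $\Phi=4K(T)+3\|T\|^4-6a^2\|T\|^2$, the derivative at zero is $-12\|T\|^2\langle x+y+z,w\rangle$. Hence
$$x+y+z\approx0.\tag{3.2}$$

Next replace $T$ by $T+\theta e^{\otimes3}$. The derivative at zero is $4\Sigma-12$, where
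$$\Sigma=\Delta(\mathbf P,\mathbf P,\mathbf P)+\Delta(\mathbf R,\mathbf R,\mathbf P)+\Delta(\mathbf Q,\mathbf R,\mathbf R)+\Delta(\mathbf Q,\mathbf Q,\mathbf Q).$$
Hence $\Sigma\to3$. On the other hand, with $M=xx^{\mathsf T}+yy^{\mathsf T}+zz^{\mathsf T}$, formula (3.1) gives
$$\begin{aligned}\Sigma={}&4+\operatorname{tr}M+\|x+y+z\|^2\\&+\langle P,M+xy^{\mathsf T}\rangle+\langle Q,M+yz^{\mathsf T}\rangle+\langle R,\,x(x+y)^{\mathsf T}+(y+z)z^{\mathsf T}\rangle\\&+\Delta(P,P,P)+\Delta(R,R,P)+\Delta(Q,R,R)+\Delta(Q,Q,Q).\end{aligned}\tag{3.3}$$

Let $\lambda,p,q,r$ be the limits of $\operatorname{tr}M,\|P\|,\|Q\|,\|R\|$, and let $\rho=\sqrt{p^2+q^2+r^2}$. These quantities come from disjoint sets of entries of $T$, so $\lambda+\rho^2\le1$.

The matrices paired with $P$ and $Q$ in (3.3) have norm at most $\frac32\operatorname{tr}M$. By (3.2), the matrix paired with $R$ is $-2xz^{\mathsf T}+o(1)$, which has norm at most $\operatorname{tr}M+o(1)$. Therefore
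$$0\ge1+\lambda\left(1-\tfrac32p-\tfrac32q-r\right)-g,\qquad g:=p(p^2+r^2)+q(q^2+r^2).\tag{3.4}$$
Cauchy–Schwarz gives $\frac32p+\frac32q+r\le\frac{12}5\rho$ and
$$g^2\le(\rho^2-r^2)(\rho^4+r^4-2p^2q^2)=\rho^6-r^2(\rho^4-\rho^2r^2+r^4)-2p^2q^2(p^2+q^2).\tag{3.5}$$
In particular $g\le\rho^3$.

If $\rho\le\frac5{12}$, then the right side of (3.4) is at least $1-\rho^3>0$. If $\frac5{12}<\rho<1$, then it is at least
$$1-\rho^3+(1-\rho^2)\left(1-\tfrac{12}5\rho\right)=(1-\rho)\left(2-\tfrac25\rho-\tfrac75\rho^2\right)>0 .$$
So $\rho=1$, $\lambda=0$ and $g=1$. By (3.5), $(p,q,r)$ is $(1,0,0)$ or $(0,1,0)$.

In the first case the bound on $\|T\|$ gives $T\approx e^{\otimes3}+P\otimes e$, and (3.3) gives $\Delta(P,P,P)\to-1$. Observation 3.2 finishes the proof. The second case is the same with $Q$ in place of $P$. ∎

The next lemma describes how a fourth index can be attached to three indices that carry Rödl's construction.

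**Lemma 3.4.** Let $u\perp e$ be unit vectors. Suppose that $S(e,e,e)=1$, $\|S\|^2\le2+o(1)$ and $K(e^{\otimes3}-u\otimes u\otimes e,S,S,S)\to0$. Then one of the following holds:

- **(A1)** $S\approx e^{\otimes3}-u\otimes\psi\otimes e$ for unit vectors $\psi$;
- **(A2)** $S\approx e^{\otimes3}-e\otimes\varphi\otimes\varphi$ for unit vectors $\varphi\perp e$.

*Proof.* Put $G=S(e,\cdot,\cdot)=\begin{pmatrix}1&y^{\mathsf T}\\x&P\end{pmatrix}$ and $L=S(u,\cdot,\cdot)$. The last hypothesis reads
$$\Delta(G,G,G)-\Delta(L,L,G)\to0.\tag{3.6}$$
Let $\lambda$ and $p$ be the limits of $\|x\|^2+\|y\|^2$ and $\|P\|$, and let $v=\lambda+p^2\le1$. Then $\|G\|^2\to1+v$ and $\|L\|^2\le1-v+o(1)$.

Up to $o(1)$, formula (3.1) gives $\Delta(G,G,G)\ge1+\frac12\lambda-\frac32\lambda p-p^3$, while
$$\Delta(L,L,G)\le(1-v)\sqrt{1+v}\le1-\tfrac12v-\tfrac12v^2 .$$
Substituting into (3.6), we obtain
$$0\ge\lambda\left(1-\tfrac32p+p^2\right)+\tfrac12\lambda^2+\tfrac12p^2(1-p)^2 .$$
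Thus $\lambda=0$ and $p\in\{0,1\}$.

If $p=1$, then $S\approx e^{\otimes3}+e\otimes P$, and (3.6) gives $\Delta(P,P,P)\to-1$. Observation 3.2 yields (A2).

If $p=0$, then $G\approx ee^{\mathsf T}$, and (3.6) gives $\|Le\|\to1$. The orthogonal components $e^{\otimes3}$ and $u\otimes Le\otimes e$ then exhaust the norm of $S$, which yields (A1). ∎

## 4 Structural results

In this section the index set is divided into $s$ consecutive intervals, called *blocks*. The *type* of a set of indices records how many of its elements lie in each block. We use the product Ramsey theorem [7]: for any coloring of the sets of size at most four with a bounded number of colors, sufficiently large blocks can be shrunk to a prescribed size so that the color depends only on the type.

Let $\mathcal H_{ij}=L^2(\mathcal P_{ij})$, with the uniform probability measure. The indicator of $\mathcal A_{ijk}$ is a tensor in $\mathcal H_{ij}\otimes\mathcal H_{ik}\otimes\mathcal H_{jk}$ of squared norm $d_{ijk}$. If $\mathcal A$ is tetrahedron-free, then $K$ vanishes on the four indicators belonging to any four indices.

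We first replace these tensors by essentially one tensor for each type. The lemma plays the role of the reduction to palettes in [10]. It uses orthogonal projections, which lets us transfer information back to the constituents.

**Lemma 4.1.** For all $s,q\in\mathbb N$ and $\eta>0$ there are $q_0,D$ such that the following holds. Let $\mathcal A$ be tetrahedron-free with $s$ blocks of size $q_0$. Then one can shrink the blocks to size $q$, and choose subspaces $\mathcal U_{ij}\subseteq\mathcal H_{ij}$ containing the constant function 1, together with isometric embeddings $\mathcal U_{ij}\to\mathbb R^D$ sending 1 to $e$, with the following property. If $T_{ijk}\in(\mathbb R^D)^{\otimes3}$ is the image of the projection of the indicator of $\mathcal A_{ijk}$, then

1. $|K(T_{ijk},T_{ijl},T_{ikl},T_{jkl})|\le\eta$ for all $i<j<k<l$;
2. tensors whose triples have the same type are at distance at most $\eta$.

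*Proof.* Put $\xi=(\eta/6)^2$, and start with each $\mathcal U_{ij}$ spanned by 1. Let $Z_{ij}$ be the projection onto $\mathcal U_{ij}^\perp$. For any third index $k$, view the indicator of $\mathcal A_{ijk}$ as an operator $M_{ij}^k$ from the product of its other two spaces to $\mathcal H_{ij}$. Put
$$\sigma_{ij}^k=Z_{ij}M_{ij}^k(M_{ij}^k)^*Z_{ij}.$$
This operator is positive semidefinite with trace at most 1. Its trace cannot increase when $\mathcal U_{ij}$ grows. We aim to achieve
$$\operatorname{tr}(\sigma_{ij}^k\sigma_{ij}^l)\le\xi\quad\text{for all distinct }i,j,k,l.\tag{4.1}$$

Color each 4-set by the positions of those of its pairs $ij$ that violate (4.1). Shrink the blocks to a large odd size so that the color depends only on the type. If no violation remains, stop.

Otherwise, fix a type and a violating position. They prescribe the blocks of $i,j,k,l$ and the positions of $k,l$ relative to $i,j$. Retain only the even-numbered elements of each block. For every retained pair $ij$ in the prescribed blocks, some discarded index $k$ has the prescribed block and position. Let $\Pi$ project onto the span of the eigenvectors of $\sigma_{ij}^k$ with eigenvalue at least $\xi/2$. Its rank is at most $2/\xi$. Every retained $l$ with the prescribed block and position satisfies
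$$\xi<\operatorname{tr}(\sigma_{ij}^k\sigma_{ij}^l)\le\operatorname{tr}(\Pi\sigma_{ij}^l)+\xi/2 .$$

Add the range of $\Pi$ to $\mathcal U_{ij}$. This lowers $\operatorname{tr}\sigma_{ij}^l$ by at least $\xi/2$, for all triples of one type and one position of the pair $ij$ in the triple. There are at most $3s^3$ such combinations, so there are at most $6s^3/\xi$ rounds. For large $q_0$ we therefore reach (4.1) with blocks as large as we wish, and with all dimensions bounded by some $D=D(s,\eta)$.

Now insert the six projections into the contraction $K$, one at a time. The change caused by the pair $ij$ is an inner product of two 4-tensors, possibly after further projections. One of them is $(M_{ij}^k)^*Z_{ij}M_{ij}^l$, whose squared norm is $\operatorname{tr}(\sigma_{ij}^k\sigma_{ij}^l)\le\xi$. The other is a contraction of the remaining two tensors along $kl$, and has norm at most 1. The total change is at most $6\sqrt\xi=\eta$, which proves (1).

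Finally, choose the embeddings arbitrarily, subject to $1\mapsto e$. Partition the unit ball of $(\mathbb R^D)^{\otimes3}$ into finitely many sets of diameter at most $\eta$. One more application of Ramsey's theorem gives (2). ∎

Note that these tensors satisfy
$$T_{ijk}(e,e,e)=d_{ijk}\qquad\text{and}\qquad\|T_{ijk}\|^2\le d_{ijk}.\tag{4.2}$$
The difference $d_{ijk}-\|T_{ijk}\|^2$ is the squared distance between the indicator and its projection.

We now prove the main lemma.

**Lemma 4.2.** For all $s\ge4$ and $\xi>0$ there are $\delta>0$ and $q$ such that the following holds. Let $\mathcal A$ be tetrahedron-free with $s$ blocks of size $q$, and suppose that every set $J$ of indices satisfies
$$\sum_{ijk\in[J]^3}d_{ijk}\ge\left(\frac12-\delta\right)\frac{|J|^3}6-|J|^2.\tag{4.3}$$
Then one can choose an index from each block so that one chosen index $i$ satisfies $\operatorname{st}(i;j,k,l)\le\xi$ for any three other chosen indices $j,k,l$.

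*Proof.* Suppose not. Take a sequence of counterexamples with $\delta\to0$ and rapidly growing blocks. Apply Lemma 4.1 with $\eta\to0$ and final block size tending to infinity.

For blocks $A,B,C$, not necessarily distinct, let $d_{ABC}$ be the limit of the densities of that type. Taking $J$ in (4.3) with prescribed proportions in the blocks gives
$$\sum_{A,B,C}w_Aw_Bw_C\,d_{ABC}\ge\tfrac12\quad\text{for every probability vector }w.\tag{4.4}$$

Whenever $d_{ABC}\ge1/2$, we *normalize* the tensors of this type by dividing by their densities. By (4.2), a normalized tensor has value 1 at $(e,e,e)$ and squared norm at most $2+o(1)$. If its squared norm tends to 2, then $d_{ABC}=1/2$. For any four indices whose tensors have been normalized, $K$ still tends to zero. From now on we name the three slots of a tensor by the corresponding pairs of indices.

**Step 1: one block.** By (4.4), $d_{AAA}\ge1/2$, so Lemma 3.3 applies. Reversing the order inside $A$ exchanges its two outcomes. It also preserves the conclusions of Lemma 4.1, since it permutes the slots of all tensors of a given type in the same way. We may therefore assume, for every block $A$, that the normalized tensor of type $AAA$ is $e^{\otimes3}-u_A\otimes u_A\otimes e+o(1)$. In particular $d_{AAA}=1/2$.

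**Step 2: two blocks.** Take weights $1-\theta$ and $\theta$ on $A$ and $B$ in (4.4), and let $\theta\to0$. This gives $d_{AAB}\ge1/2$.

For $a<a'$ in $A$ and $b\in B$, order the slots as $(aa',ab,a'b)$. Applying Lemma 3.4 to three indices of $A$ and one of $B$ shows that the normalized tensor of type $AAB$ has form (A1) or (A2), with $u=u_A$. Hence $d_{AAB}=1/2$. In case (A1) we say that $A$ *dominates* $B$, and we denote the vector $\psi$ by $\psi_{AB}$.

We claim that exactly one of $A,B$ dominates the other. Take $a<a'$ in $A$ and $b<b'$ in $B$. We use the slots $(ab,ab',a'b,a'b')$ and omit tensor signs. Up to $o(1)$, contracting the two tensors of type $AAB$ along $aa'$ gives
$$X_1=eeee+\psi\psi ee\qquad\text{or}\qquad X_2=eeee-\varphi e\varphi e-e\varphi e\varphi+\varphi\varphi\varphi\varphi ,$$
in cases (A1) and (A2) respectively. Likewise, contracting the other two tensors along $bb'$ gives
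$$Y_1=eeee+\psi'e\psi'e\qquad\text{or}\qquad Y_2=eeee-\varphi'\varphi'ee-ee\varphi'\varphi'+\varphi'\varphi'\varphi'\varphi' .$$

The inner product of the two results is the value of $K$, so it tends to zero. Put $t=\langle\psi,e\rangle$ and $t'=\langle\psi',e\rangle$. Then
$$\langle X_1,Y_1\rangle=1+t^2+t'^2+\langle\psi,\psi'\rangle tt'\ge1,\qquad\langle X_2,Y_2\rangle=1+\langle\varphi,\varphi'\rangle^4\ge1,$$
which proves the claim. Moreover, $\langle X_1,Y_2\rangle=1+t^2-\langle\psi,\varphi'\rangle^2\ge t^2$. So if $A$ dominates $B$, then $t\to0$, and we may assume that $\psi_{AB}\perp e$.

**Step 3: three blocks.** Let $A,B,C$ be distinct. All types with a repeated block have limiting density 1/2, so (4.4) gives $d_{ABC}\ge1/2$. Let $W$ be the normalized tensor of this type, with slots $(ab,ac,bc)$. Put $w_0=W(e,e,\cdot)$, and note that $\langle w_0,e\rangle=1$.

Suppose first that $A$ dominates $B$, $B$ dominates $C$, and $C$ dominates $A$. The tensors of types $AAB$ and $AAC$ then have forms (A1) and (A2) respectively. Evaluating $K$ on a quadruple of type $AABC$ gives
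$$\|w_0\|^2-\|W(e,\varphi,\cdot)\|^2\to0$$
for unit vectors $\varphi\perp e$. Hence $\|W(e,\varphi,\cdot)\|\ge1-o(1)$. In the same way, type $BBCA$ gives $\|W(\varphi',\cdot,e)\|\ge1-o(1)$ for unit vectors $\varphi'\perp e$. These two components of $W$ are orthogonal to each other and to $e^{\otimes3}$. So $\|W\|^2\ge3-o(1)$, a contradiction. Domination is therefore a transitive tournament.

Suppose now that $A$ dominates both $B$ and $C$, and put $w_1=W(\psi_{AB},\psi_{AC},\cdot)$. A quadruple of type $AABC$ gives
$$\|w_0\|^2+\langle w_1,w_0\rangle\to0 .$$
Thus $\|w_1\|\ge\|w_0\|-o(1)$, while $\|w_0\|^2+\|w_1\|^2\le\|W\|^2\le2+o(1)$. It follows that $w_0\approx e$, $w_1\approx-e$ and
$$W\approx e^{\otimes3}-\psi_{AB}\otimes\psi_{AC}\otimes e.\tag{4.5}$$

**Step 4: the dominant block.** Let $A$ dominate all other blocks. Choose any index from each block, and let $i$ be the one in $A$. Consider chosen indices $j,k,l$ in three other blocks $B,C,E$.

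By (4.5), both $d_{ijk}$ and $\|T_{ijk}\|^2$ tend to 1/2. So the indicator of $\mathcal A_{ijk}$ is within $o(1)$ of its projection, and the same holds for $ijl$ and $ikl$. Therefore
$$\operatorname{st}(i;j,k,l)\approx\tfrac18\,\Delta\big(ee^{\mathsf T}-\psi_{AB}\psi_{AC}^{\mathsf T},\ ee^{\mathsf T}-\psi_{AB}\psi_{AE}^{\mathsf T},\ ee^{\mathsf T}-\psi_{AC}\psi_{AE}^{\mathsf T}\big)=\tfrac18(1-1)=0 .$$
This contradicts the choice of the counterexamples. ∎

## 5 The proof of Theorem 1.2

We first find a vertex that can come first in the ordering. Lemma 4.2 applies to arbitrary blocks, and every dense family of $s$-tuples contains a large box. So the conclusion of the lemma must hold for a typical $s$-tuple of indices.

**Lemma 5.1.** For every $\gamma>0$ there are $\delta_0,\mu>0$ and $n_0$ such that every $K_4^{(3)}$-free $(1/2-\delta_0,\mu)$-dense 3-graph $H$ on $n\ge n_0$ vertices has a vertex whose link contains at most $\gamma n^3$ triangles.

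*Proof.* Assume that $\gamma<1$, and put $\xi=\gamma/5$. Choose $s=3h+1\ge4$ with $s(1-\xi)^h<1/2$. Take $\delta,q$ from Lemma 4.2, and put $\delta_0=\delta/2$. Choose $\eta$ small and $N_0$ large in terms of all these constants, and take $N_1$ from Lemma 2.1. Finally, choose $\mu$ small and $n_0$ large in terms of $N_1$.

Apply Lemma 2.1 to $H$. Call an index triple *poor* if it contains more than $\sqrt\eta\,m^3$ of the exceptional edges from (R1). There are at most $2\sqrt\eta N^3$ poor triples.

Call $(i;j,k,l)$ *light* if the four indices are distinct and at most $3\xi m^4$ quadruples $(v,x,y,z)\in V_i\times V_j\times V_k\times V_l$ have $vxy,vxz,vyz\in E(H)$. By (R2), this holds whenever $\operatorname{st}(i;j,k,l)\le\xi$ and none of the triples involved is poor. Indeed, the number of such quadruples is then at most $(2\xi+3\sqrt\eta)m^4$.

Call a sequence in $[N]^s$ *good* if its entries are distinct and some entry $i$ makes $(i;j,k,l)$ light for any three other entries.

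We claim that at least half of all sequences are good. Suppose not, and choose $s$ lists of $q$ independent uniform indices. By repeated use of Jensen's inequality, as in Erdős's theorem [2], the probability that no transversal of the lists is good is at least $2^{-q^s}$. By the choice of $\eta$ and $N_0$, the probability that the $sq$ indices contain a repetition or a poor triple is smaller. So there are $s$ disjoint blocks of size $q$ with no good transversal and no poor triple in their union. Reorder these indices so that the blocks are intervals.

Let $J$ be a nonempty subset of their union. Each triple $ijk$ in $J$ carries at most $(d_{ijk}+2\sqrt\eta)m^3$ edges of $H$, by (R2). At most $|J|^2m^3/2$ triples in $\bigcup_{i\in J}V_i$ meet some part twice. Hence
$$\sum_{ijk\in[J]^3}(d_{ijk}+2\sqrt\eta)m^3+\frac{|J|^2m^3}2\ \ge\ \left(\frac12-\delta_0\right)\binom{|J|m}3-\mu n^3 .$$
We may assume that $2\sqrt\eta\le\delta_0$ and $\mu n^3\le m^3/8$, so this implies (4.3). Lemma 4.2 now supplies a good transversal. This contradiction proves the claim.

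Suppose that, for every $i$, the proportion of $(j,k,l)\in[N]^3$ with $(i;j,k,l)$ light is at most $1-\xi$. For each entry of a random sequence, split the other entries into $h$ disjoint triples. This shows that the sequence is good with probability at most $s(1-\xi)^h<1/2$, contrary to the claim.

So for some $i$ the proportion exceeds $1-\xi$. The average number of triangles in the link of a vertex of $V_i$ is then at most $(3\xi+\xi+3\eta)n^3\le\gamma n^3$. ∎

**Proof of Theorem 1.2.** Assume that $\varepsilon\le1$, and put $\alpha=\varepsilon^2/100$. By the triangle removal lemma [18], there is $\gamma>0$ such that every graph with at most $n$ vertices and at most $\gamma n^3$ triangles can be made triangle-free by deleting at most $\alpha n^2$ edges. Choose $\delta,\mu,1/n_0\le\alpha$ sufficiently small.

If $W\subseteq V(H)$ and $|W|\ge\alpha n$, then $H[W]$ is $(1/2-\delta,\mu/\alpha^3)$-dense, so Lemma 5.1 applies to it. Define $\prec$ by repeatedly removing the vertex given by that lemma. Once fewer than $\alpha n$ vertices remain, order them arbitrarily.

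Let $G_v$ be the link of $v$ on the set of later vertices, and let $w_v$ be the size of that set. Each $G_v$ has a triangle-free spanning subgraph $G_v'$ with at least $e(G_v)-\alpha n^2$ edges. For the last $\alpha n$ vertices this is trivial.

We use an argument of Füredi [5]. Let $X$ be the neighborhood of a vertex of maximum degree in $G'_v$, and let $Y$ be its complement. Since $X$ is independent, summing the degrees over $Y$ gives
$$2e(G_v')-e_{G'_v}(X,Y)\le|X||Y|\le w_v^2/4 .$$
Put $\chi(vx)=1$ for $x\in X$ and $\chi(vy)=-1$ for $y\in Y$, and let $R=R(\prec,\chi)$.

We have $e(R)\le\sum_vw_v^2/4\le n^3/12$. Summing the last display over $v$ gives
$$|E(H)\cap E(R)|\ge2e(H)-2\alpha n^3-n^3/12 .$$
Every set $U$ spans at least $|U|^3/12-3\alpha n^3$ edges of $H$. Hence
$$|E(H)\triangle E(R)|\le n^3/4+4\alpha n^3-3e(H)\le13\alpha n^3,$$
which proves (1).

For (2), fix $U$. For $v\in U$, let $b_v$ be the sum of $\chi(vx)$ over the later vertices $x\in U$. Counting edges by their first vertex gives
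$$\frac{|U|^3}{12}-16\alpha n^3\le e(R[U])\le\frac{|U|^3}{12}-\frac14\sum_{v\in U}b_v^2 .$$
By Cauchy–Schwarz, $|\sum_{v\in U}b_v|\le8\sqrt\alpha\,n^2\le\varepsilon n^2$. ∎

## 6 Applications

A *palette* is a set $\mathcal T\subseteq C^3$, where $C$ is a finite nonempty set of colors. Its density is $|\mathcal T|/|C|^3$. It *colors* $F$ if there are an order $\prec$ on $V(F)$ and a map $f:\partial F\to C$ such that $(f(xy),f(xz),f(yz))\in\mathcal T$ for every edge $x\prec y\prec z$.

**Theorem 6.1** (Lamaison [10]). For every 3-graph $F$, $\pi_u(F)$ is the supremum of the densities of the palettes that do not color $F$.

**Proof of Theorem 1.4.** Fix a proper coloring $\kappa:V(F)\to[4]$ of $\partial F$. A palette that colors $K_4^{(3)}$ also colors $F$: order the vertices by $\kappa$ and pull back the colors of the pairs. Hence $\pi_u(F)\le1/2$. Every subgraph of $R(\prec,\chi)$ satisfies (♣), which proves (1).

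Suppose that (2) fails for every $c>0$. By Theorem 6.1, there is a sequence of palettes $\mathcal T$ with densities $d\ge1/2-o(1)$, each failing to color some $F$ that has a 4-colorable shadow and satisfies (♣). None of these palettes colors $K_4^{(3)}$. So Lemma 3.3 applies to $\mathbf 1_{\mathcal T}/d\in L^2(C)^{\otimes3}$, with $e$ the constant function 1.

Reversing all triples of a palette does not change which 3-graphs it colors. We may therefore assume that $d\to1/2$ and
$$2\cdot\mathbf 1_{\mathcal T}(x,y,z)\approx1-u(x)u(y).$$

Let $C_1=\{u\ge0\}$ and $C_{-1}=\{u<0\}$. On a triple of $\mathcal T$ whose first two colors lie in the same part, the two sides differ by at least 1. So such triples have density $o(1)$. The set of all triples whose first two colors lie in different parts has density at most 1/2. It follows that both parts have relative size $1/2+o(1)$, and that $\mathcal T$ contains all but $o(|C|^3)$ triples of that set.

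Choose six independent uniform colors $x_{\sigma,t}\in C_\sigma$, for $\sigma\in\{-1,1\}$ and $t\in[3]$. With probability $1-o(1)$, the palette contains all 24 triples
$$(x_{\sigma,t_1},\,x_{-\sigma,t_2},\,x_{\tau,t_3}),\qquad\sigma,\tau\in\{-1,1\},\quad\{t_1,t_2,t_3\}=[3].$$

By (♣), $F\subseteq R(\prec,\chi)$ for some $\prec$ and $\chi$. Number the three perfect matchings of $K_4$. For $vw\in\partial F$, let $t(vw)$ be the number of the matching that contains $\kappa(v)\kappa(w)$. The three pairs of an edge of $F$ receive three different numbers. So $f(vw)=x_{\chi(vw),t(vw)}$ shows that $\mathcal T$ colors $F$, a contradiction. ∎

**Remark.** Applied to a constant sequence, Lemma 3.3 also classifies the extremal palettes. If $\mathcal T$ has density 1/2 and does not color $K_4^{(3)}$, then up to reversal $2\cdot\mathbf 1_{\mathcal T}=1-u(x)u(y)$, where $u$ has mean zero. This forces $u=\pm1$. So $\mathcal T$ consists of the triples whose first two colors lie in different halves of $C$. This is the analogue for $t=4$ of the classification in [12].

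**Proof of Corollary 1.5.** The shadow of $F$ is planar, so it is 4-colorable by the Four Color Theorem. The link of each vertex is a cycle whose length is the degree of that vertex.

If all degrees are odd, then no vertex can come first in (♣). Hence $\pi_u(F)=1/2$.

If some vertex has even degree, put it first, and order the other vertices so that each has an earlier neighbor in $\partial F$. The first link is an even cycle. The link of every other vertex on the later vertices is a union of paths. So (♣) holds, and $\pi_u(F)\le1/2-c$.

If all degrees are even, then $\partial F$ is 3-colorable by Heawood's theorem. So $F$ is 3-partite, and $\pi_u(F)=0$ by [2]. If some degree is odd, then $F$ contains a wheel with an odd rim, and $\pi_u(F)\ge1/4$ by [11]. ∎
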